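\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\rC}{\mathrm C}
\newcommand{\bc}{\mathbf c}
\newcommand{\Ha}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\title{End-time regularity for Brakke flows with critical forcing}
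\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an $\eps$-regularity theorem, valid up to the end-time, for $k$-dimensional integral Brakke flows whose forcing term is small in a scale-invariant Carleson norm. This covers the critical classes $L^q_tL^p_x$ with $k/p+2/q=1$, and no bound on the density ratios is assumed. The time slices are Reifenberg flat topological manifolds. They have a weak second fundamental form, which obeys the same $L^2$ and $L^{p,q}$ estimates, $2<p,q<\infty$, as the Hessian of a solution of the heat equation. Under a Dini condition the flow is a $C^1$ graph. Examples show that critical forcing alone does not give a Lipschitz graph, and that supercritical exponents cannot be allowed.
\end{abstract}

\maketitle

\section{Introduction}

Surfaces $M_t\subset\R^n$ of dimension $k$ move by mean curvature with forcing term $u$ if their normal velocity is $h+u^\perp$, where $h$ is the mean curvature vector and $u^\perp$ is the normal part of $u$. Brakke \cite{Bra} gave a weak formulation of this law for varifolds. His local regularity theorem says that, when $u=0$, a weak solution close to a plane of multiplicity one is smooth.

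Kasai and Tonegawa \cite{KT} proved such a theorem for forcing terms in $L^{p,q}=L^q_tL^p_x$, and Stuvard and Tonegawa \cite{ST} extended it to the last time at which the flow is defined. The conclusion is that the flow is a $C^{1,\zeta}$ graph, provided
\begin{equation}\label{zeta}
\zeta:=1-\frac kp-\frac2q
\end{equation}
is positive and the density ratios are bounded at all points and scales. The positivity of $\zeta$ makes the forcing fade under blow-up. When $\zeta=0$ it is equally strong at all scales, and the error it produces in Huisken's monotonicity formula \cite{Hui} can diverge logarithmically.

Here we treat the critical case and remove the hypothesis on density ratios. The following is a sample of the results. We write $\rC_r=B_r^k\times\R^{n-k}$, and $\omega_k$ for the volume of $B^k_1$.

\begin{theorem}\label{t:intro}
Let $p,q\in(2,\infty)$ satisfy $k/p+2/q=1$. There are $\eps,c>0$, depending only on $n,k,p,q$, with the following property. Let $\{V_t\}_{t\in[-1,0]}$ be an integral Brakke flow in $\rC_2$ with forcing term $u$ such that
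\begin{enumerate}
\item $\|V_{-4/5}\|(\rC_1)\le\frac54\omega_k$;
\item $(0,0)\in\spt(\|V_t\|\times dt)$;
\item $\mu+\|u\|_{L^{p,q}}\le\eps$, where $\mu^2=\int_{-1}^0\int_{\rC_2}\dist(x,\R^k\times\{0\})^2\,d\|V_t\|dt$.
\end{enumerate}
Then, for every $t\in[-1/4,0)$, the set $\spt\|V_t\|\cap\rC_{1/2}$ is a topological $k$-manifold with bi-H\"older charts. For a.e.\ $t$ it has a weak second fundamental form $A$, and
\[
\|A\|_{L^{p,q}(\rC_{1/2}\times[-1/4,0])}\le c\,(\mu+\|u\|_{L^{p,q}}).
\]
If also the Lorentz norm $\|u\|_{L^{q,1}_tL^p_x}$ is at most $\eps$, these sets are $C^1$ graphs over $B^k_{1/2}$.
\end{theorem}

The last assertion is false with $L^{q,\sigma}_t$ in place of $L^{q,1}_t$, for every $\sigma>1$; see Appendix \ref{s:ex}. The general results, Theorems \ref{t:flat}--\ref{t:graph}, need much less than smallness in $L^{p,q}$. It is enough that
\begin{equation}\label{carl}
[u]^2:=\sup_{x,t,r}\ r^{-k}\int_{t-r^2}^t\int_{B_r(x)}|u|^2\,d\|V_s\|ds
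\end{equation}
be small. This is the scale-invariant form of the square integrability required to write Brakke's inequality, and it resembles the norm of Koch and Tataru \cite{KoT}. We show that $|A|^2$ then satisfies a Carleson condition of the same type.

We turn to earlier work. Without forcing, end-time regularity goes back to White \cite{Wh} for limits of smooth flows and to Lahiri \cite{Lah} for Brakke flows. De Philippis, Gasparetto and Schulze \cite{DGS} found a short proof for bounded forcing. Motegi \cite{Mot}, after Mori, Tomimatsu and Tonegawa \cite{MTT}, proved that a flow which is a $C^1$ graph is a strong solution with $L^{p,q}$ estimates on its second derivatives. His constants depend on the modulus of continuity of the gradient, which is not available when $\zeta=0$. Flows of curves with forcing in a critical Sobolev space were constructed by Liu and Tonegawa \cite{LT}, who point out the lack of a regularity theory at critical scaling. Their condition is on the ambient field and differs from ours.

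For a time-independent varifold the critical condition is $h\in L^k$, the endpoint of Allard's theorem \cite{All}. Bi-H\"older regularity is known there by work of Menne \cite{Men} and, for $k=2$, Zhou \cite{Zho}; see the account in \cite{BZ2}. For $k=2$, Bi and Zhou \cite{BZ} obtained bi-Lipschitz parametrizations. Corollary \ref{cor} gives $A\in L^k$ for every $k\ge2$; we have not found this in the literature for $k\ge3$.

The proof has three stages. First, a compactness argument based on the case $u=0$ of \cite{ST} shows that closeness to a unit density plane passes from each scale to the next. This yields the density ratio bounds. A chaining argument then excludes partial vanishing before the end-time. Second, we put a convex weight in Huisken's formula, as in \cite{DGS}. Choosing the weights $(M\pm L)^+$, with $L$ affine, turns this one-sided inequality into an approximate representation formula: on the flow, $L$ is a caloric function plus a small multiple of $\|L\|_{L^2}$ plus a potential of $u$. This replaces the Lipschitz approximation and the blow-up of \cite{KT,ST}, and gives estimates of the type surveyed in \cite{KM}. Third, we glue the caloric approximations along a stopping time, in the manner of David and Semmes \cite{DS}. The outcome is a good-$\lambda$ inequality of Caffarelli--Peral type \cite{CP} for the curvature.

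Section \ref{s:main} contains the statements. Section \ref{s:en} collects consequences of Brakke's inequality. The three stages occupy Sections \ref{s:flat}, \ref{s:cal} and \ref{s:curv}, and Section \ref{s:proof} completes the proofs.

\section{Assumptions and main results}\label{s:main}

\subsection{Notation}
Fix $1\le k<n$. A plane $S\in\mathbf G(n,k)$ is identified with the orthogonal projection onto it, and $|\cdot|$ is the Hilbert--Schmidt norm. We put $\rC(T,r)=\{|Tx|<r\}$. For $X=(x,t)$ and $Y=(y,s)$ let $d(X,Y)=\max\{|x-y|,|t-s|^{1/2}\}$, and
\[
Q_r(X)=\{Y:\ d(X,Y)<r,\ s\le0\},\qquad Q_r^-(X)=B_r(x)\times(t-r^2,t].
\]
The restriction $s\le0$ refers to the end-time, and moves with it when we translate time. As in \cite{ST}, fix a smooth $\phi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,(2/3)^{1/k}]$ and is positive exactly on $[0,(5/6)^{1/k})$. Set $\phi_T(x)=\phi(|Tx|)$ and $\bc=\int_T\phi_T^2\,d\Ha^k$. Constants $C$ depend only on $n,k$ unless we say otherwise.

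A varifold $V$ is a \emph{curvature varifold} \cite{Hut} if there is $A=(A_{ijl})\in L^1_{\rm loc}(V)$ with
\begin{equation}\label{hut}
\int\big(S_{ij}\partial_j\varphi+A_{ijl}\,\partial_{S_{jl}}\varphi+A_{jij}\varphi\big)\,dV(x,S)=0
\end{equation}
for all $i$ and all $C^1$ functions $\varphi(x,S)$ compactly supported in $x$. The tensor $A$ is unique. On a smooth surface it is the tangential gradient of $S$, and is equivalent to the second fundamental form.

\subsection{Assumptions}
Let $U\subset\R^n$ be open and $I=[a,0]$. For $k$-varifolds $\{V_t\}_{t\in I}$ in $U$ write $m_t=\|V_t\|$ and $m=m_t\times dt$. Let $\Sigma=\spt m\subset U\times I$ and $\Sigma_t=\{x:(x,t)\in\Sigma\}$.

\begin{definition}
The family is an \emph{integral Brakke flow with forcing term $u$}, or simply a \emph{flow}, if:
\begin{enumerate}
\item $V_t$ is integral for a.e.\ $t$, and $\sup_tm_t(K)<\infty$ for compact $K\subset U$;
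\item for a.e.\ $t$ the first variation of $V_t$ is given by a generalized mean curvature $h$, and $h,u\in L^2(K\times I,m)$ for compact $K\subset U$;
\item for $0\le\varphi\in C^1_c(U\times I)$ and $t_1<t_2$ in $I$,
\begin{equation}\label{brakke}
m_t(\varphi)\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big\{(\nabla\varphi-\varphi h)\cdot(h+u^\perp)+\partial_t\varphi\big\}\,dm_tdt .
\end{equation}
\end{enumerate}
\end{definition}

The norm of $L^{p,q}$ is the $L^q(dt)$ norm of $t\mapsto\|u(\cdot,t)\|_{L^p(m_t)}$. To treat these spaces and \eqref{carl} together, let $\|u\|_*$ be the least constant such that
\begin{equation}\label{star}
\int\varphi|u|^2\,dm\le\|u\|_*^2\Big(r^k+\sup_tm_t(\varphi(\cdot,t))\Big)
\end{equation}
whenever $\varphi:U\times I\to[0,1]$ is Borel and vanishes outside some $B_r(x)\times[t-r^2,t]$. This quantity is invariant under parabolic scaling and does not increase under restriction. Clearly $\|u\|_*\le[u]$. If $I=[-1,0]$, then also
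\begin{equation}\label{pq}
\|u\|_*\le\|u\|_{L^{p,q}}\qquad\text{for all }p,q\in[2,\infty]\text{ with }\zeta\ge0 .
\end{equation}
Indeed, with $\rho=\min\{r,1\}$ and $N=\sup_tm_t(\varphi)$, H\"older's inequality bounds the left side of \eqref{star} by $\|u\|_{L^{p,q}}^2\rho^{2\zeta}\rho^{2k/p}N^{1-2/p}$, and $\rho^{2k/p}N^{1-2/p}\le\rho^k+N$.

We work at unit scale, which is no loss of generality.

\begin{assumption}\label{ass}
Let $\nu\in(0,1)$, $\eps>0$ and $T\in\mathbf G(n,k)$. The flow is defined in $\rC(T,2)\times[-1,0]$, and
\[
m_{-4/5}(\phi_T^2)\le(2-\nu)\bc,\qquad\Sigma_0\cap\rC(T,1)\ne\emptyset,
\]
\[
\mu:=\Big(\int|T^\perp x|^2\,dm\Big)^{1/2}\le\eps,\qquad\kappa:=\|u\|_*\le\eps .
\]
\end{assumption}

By \eqref{pq}, the hypotheses of \cite[Theorem 2.2]{ST} imply these. We set
\[
\Omega_\rho=\rC(T,\rho)\times[-\rho/2,0],\qquad r_0=1/100 .
\]

\subsection{Main results}
In each statement, $\eps$ and $c$ depend only on $n$, $k$ and the listed parameters.

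\begin{theorem}\label{t:flat}
Given $\nu$ and $\alpha\in(0,1/10)$, there are $\eps,c>0$ such that Assumption \ref{ass} implies the following, for all $t\in[-3/8,0]$ and $x\in\Sigma_t\cap\rC(T,3/4)$.
\begin{enumerate}
\item $|T^\perp x|\le c(\mu+\kappa)$, and $T(\Sigma_t)\supset T\cap B_{3/4}$.
\item For $r\le r_0/4$ there is $W\in\mathbf G(n,k)$ such that, for all $s\le0$ with $|s-t|<r^2$,
\[
\sup_{y\in\Sigma_s\cap B_r(x)}\dist(y,x+W)+\sup_{z\in(x+W)\cap B_r(x)}\dist(z,\Sigma_s)\le c(\mu+\kappa)r .
\]
\item In $B_{r_0/10}(x)$, the set $\Sigma_t$ agrees with the image of a $k$-plane under a homeomorphism $g$ of $\R^n$ such that $c^{-1}|y-z|^{1+\alpha}\le|g(y)-g(z)|\le c|y-z|^{1-\alpha}$ for $|y-z|\le r_0/10$.
\item $m_t(B_r(x))\le cr^k$ for $r\le r_0$. In $\rC(T,3/4)$ we have $\spt m_t=\Sigma_t$ if $t<0$, and $m_t=\Ha^k\lfloor_{\Sigma_t}$ for a.e.\ $t$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:curv}
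{\rm(1)} Given $\nu$, there are $\eps,c>0$ such that, under Assumption \ref{ass}, $V_t$ is a curvature varifold in $\rC(T,3/4)$ for a.e.\ $t\in[-3/8,0]$, and
\begin{equation}\label{L2}
\int_{\Omega_{1/2}}|A|^2\,dm\le c\Big(\mu^2+\int_{\Omega_1}|u|^2\,dm\Big).
\end{equation}
Moreover, $\int_{Q_r^-(X)}|A|^2\,dm\le c(\mu+\kappa)^2r^k$ for $X\in\Sigma\cap\Omega_{1/2}$ and $r\le r_0/30$.

{\rm(2)} Given $\nu$ and any $p,q\in(2,\infty)$, there are $\eps,c>0$ such that, under Assumption \ref{ass}, there is a function $\mathcal G\ge|A|$ with
\[
\|\mathcal G\|_{L^{p,q}(\Omega_{1/2})}\le c\big(\mu+\|u\|_{L^{p,q}(\Omega_1)}\big).
\]
For $X,Y\in\Omega_{1/2}$ outside an $m$-null set and with $0<d:=d(X,Y)\le r_0/4$, the approximate tangent planes $S_X,S_Y$ of the slices satisfy
\begin{equation}\label{haj}
d^{-1}|S_X-S_Y|+d^{-2}|S_X^\perp(y-x)|\le\mathcal G(X)+\mathcal G(Y).
\end{equation}
\end{theorem}

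Inequality \eqref{haj} is a coordinate-free way to control two derivatives in space and one in time. For the last theorem, fix $\gamma\in(0,1)$ and put $\omega(X,r)^2=r^{-k}\int_{Q_r(X)}|u|^2\,dm$ and
\[
\Phi(r)=r^\gamma\mu+\sup_{X\in\Sigma\cap\Omega_1}\int_0^{2r_0}\min\{1,(r/s)^\gamma\}\,\omega(X,s)\,\frac{ds}s .
\]

\begin{theorem}\label{t:graph}
Given $\nu$ and $\gamma$, there are $\eps,c>0$ with the following property. If Assumption \ref{ass} holds and $\Phi(1)\le\eps$, then $\Sigma\cap\Omega_{1/2}$ is the graph of a function $f:(T\cap B_{1/2})\times[-1/4,0]\to T^\perp$. Both $\sup|f|$ and the Lipschitz constant of $f$ with respect to $d$ are at most $c\Phi(1)$. If $\Phi(0+)=0$, then $\nabla f$ exists everywhere and
\[
|\nabla f(Z)-\nabla f(Z')|\le c\,\Phi(d(Z,Z')),\qquad|f(z,t)-f(z,s)|\le c\,|t-s|^{1/2}\Phi(|t-s|^{1/2}).
\]
\end{theorem}

\begin{corollary}\label{cor}
Let Assumption \ref{ass} hold, with $\eps$ small depending on $n,k,\nu$ and the exponents below.
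\begin{enumerate}
\item If $p,q\in[2,\infty)$, $\zeta>0$ and $\|u\|_{L^{p,q}}\le\eps$, then $f$ exists and its parabolic $C^{1,\zeta}$ norm is at most $c(\mu+\|u\|_{L^{p,q}})$.
\item If $p\in[2,\infty)$, $q\in(2,\infty)$, $\zeta=0$ and $\|u\|_{L^{q,1}_tL^p_x}\le\eps$, then $f$ exists and $\nabla f$ is continuous up to $t=0$.
\item If $k\ge2$, $V_t\equiv V$, $u=-h$ and $\|h\|_{L^k(\|V\|)}\le\eps$, then $\|A\|_{L^k(\rC(T,1/2))}\le c(\mu+\|h\|_{L^k})$.
\end{enumerate}
\end{corollary}

In each case the bound on $\kappa$ follows from the stated bound on the forcing, by \eqref{pq}. Part (1) is \cite[Theorem 2.2]{ST} without the hypotheses of unit density and bounded density ratios.

\begin{remark}
We do not prove the curvature estimate for $p=2<q<\infty$; in the range $\zeta\ge0$ this case occurs only for curves. Nor do we discuss whether equality holds in \eqref{brakke}.
\end{remark}

\subsection{Proof of Theorem \ref{t:intro}}
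Since $\bc\ge\frac23\omega_k$, the hypotheses and \eqref{pq} give Assumption \ref{ass} with $\nu=1/8$. Apply Theorem \ref{t:flat}, Theorem \ref{t:curv}(2) and Corollary \ref{cor}(2). \qed

\section{Energy estimates}\label{s:en}

Inside an integral, $S$ denotes the approximate tangent plane. By Brakke's perpendicularity theorem \cite[Chapter 5]{Bra}, $Sh=0$ a.e. Taking $\varphi=\psi^2$ in \eqref{brakke} and using Young's inequality, we get
\begin{equation}\label{en}
m_t(\psi^2)\Big|_{t_1}^{t_2}+\frac12\int_{t_1}^{t_2}\!\!\int\psi^2|h|^2\le\int_{t_1}^{t_2}\!\!\int\big(\partial_t\psi^2+6|S^\perp\nabla\psi|^2+2\psi^2|u|^2\big).
\end{equation}
In particular $\spt m_t\subset\Sigma_t$ for $t>a$. A smooth compactly supported $\psi\ge0$ satisfies $|\nabla\psi|^2\le C_\psi\psi$. Test the first variation with $\psi\,T^\perp x$, and use $S:T^\perp=\frac12|S-T|^2$ and $|ST^\perp x|\le|S-T||T^\perp x|$. For a.e.\ $t$ this gives
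\begin{equation}\label{tilt}
\int\psi|S-T|^2\,dm_t\le4\int\psi|h||T^\perp x|\,dm_t+4C_\psi\int_{\spt\psi}|T^\perp x|^2\,dm_t .
\end{equation}

The first lemma spreads the mass bound to a wider cylinder.

\begin{lemma}\label{l:mass}
Let $\psi_0(x)=2^{-k/2}\phi(|Tx|/2)\phi(|T^\perp x|)$. Under Assumption \ref{ass} with $\eps$ small depending on $\nu$, we have $m_t(\psi_0^2)\le(2-\nu/2)\bc$ for all $t\in[-3/4,0]$.
\end{lemma}

\begin{proof}
Let $\lambda(t)$ be smooth and nondecreasing, with $\lambda(-4/5)=1$ and $\lambda=2$ for $t\ge-3/4$. Put $y=T^\perp x$, $\psi=\lambda^{-k/2}\phi(|Tx|/\lambda)\phi(|y|)$ and $\xi=(\lambda'/\lambda)Tx$. Then $\partial_t\psi^2=-\dv_T(\psi^2\xi)$, so
\[
\int\partial_t\psi^2\,dm_t=\int\big((S-T):\nabla(\psi^2\xi)+\psi^2h\cdot\xi\big)\,dm_t .
\]
By perpendicularity, $|h\cdot\xi|\le C|h||S-T|$. Where $|y|\le2/3$ we have $\nabla(\psi^2\xi)=T\nabla(\psi^2\xi)T$ and $\nabla\psi\in T$. Since $|T(S-T)T|\le|S-T|^2$, it follows that
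\[
|(S-T):\nabla(\psi^2\xi)|+|S^\perp\nabla\psi|^2\le C\psi|S-T|^2+C|y|^2 .
\]
This is trivially true also where $|y|>2/3$. Insert these bounds in \eqref{en}, apply \eqref{tilt}, and absorb the terms containing $h$. For $N=\sup_{t\ge-4/5}m_t(\psi^2)<\infty$, inequality \eqref{star} then gives $N\le(2-\nu)\bc+C\mu^2+2\kappa^2(3^k+N)$.
\end{proof}

Next we localize Huisken's formula with a convex weight; compare \cite{DGS}. Fix a smooth $\chi_0(x,t)\in[0,1]$, radial in $x$, equal to $1$ on $B_{4/5}\times[-4/5,\infty)$ and vanishing outside $B_{9/10}\times(-9/10,\infty)$. Let $\chi=\chi_0^2$. For $X_0=(x_0,t_0)$ with $|x_0|\le3/4$ and $-9/16\le t_0\le1$, put
\[
\Gamma_{X_0}(x,t)=(4\pi(t_0-t))^{-k/2}e^{-|x-x_0|^2/4(t_0-t)}\quad(t<t_0),\qquad\Gamma_{X_0}=0\quad(t\ge t_0),
\]
\[
\cK_{X_0}(X,S)=\Gamma_{X_0}\big(\partial_t\chi+\dv_S\nabla\chi+4|S^\perp\nabla\chi_0|^2\big)+2\nabla\Gamma_{X_0}\cdot\nabla\chi .
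\]
As $\chi$ is constant near $X_0$, the kernel $\cK$ is smooth in $(X_0,X,S)$, with bounded derivatives.

\begin{lemma}\label{l:mean}
Let a flow be defined in a neighborhood of $\spt\chi\cap\{t\le t_0\}$, up to time $t_0$. Suppose that $V_{t_0}$ has an approximate tangent plane of multiplicity at least $1$ at $x_0$. For every convex Lipschitz $\Psi:\R^n\to[0,\infty)$,
\begin{equation}\label{mean}
\Psi(x_0)\le\int\Psi\,\cK_{X_0}\,dm+C\int_{\spt\chi\cap\{t<t_0\}}\frac{\Lip(\Psi)|u|+\Psi|u|^2}{d(X,X_0)^k}\,dm .
\end{equation}
If $V_t$ does not depend on $t$, the last integrand may be replaced by $(\Lip(\Psi)+\Psi)|h|\,d(X,X_0)^{-k-1}$.
\end{lemma}

\begin{proof}
We may assume that $\Psi$ is smooth. For small $\tau>0$ let $G=\chi\,\Gamma_{(x_0,t_0+\tau)}$. The first variation formula gives
\begin{equation}\label{green}
\int\big(\Psi\dv_S\nabla G-G\dv_S\nabla\Psi+h\cdot(\Psi\nabla G-G\nabla\Psi)\big)\,dm_t=0 .
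\end{equation}
Add this to the right side of \eqref{brakke} with $\varphi=\Psi G$. With $b=S^\perp\nabla G/G-h$ on $\{G>0\}$, the integrand becomes
\[
\Psi\Big(\partial_tG+\dv_S\nabla G+\frac{|S^\perp\nabla G|^2}G\Big)+\Psi G(b\cdot u^\perp-|b|^2)-G\dv_S\nabla\Psi+G\nabla\Psi\cdot u^\perp .
\]
The first bracket vanishes for $\Gamma$ in place of $G$, so it equals $\cK_{(x_0,t_0+\tau)}$. Also $b\cdot u^\perp-|b|^2\le|u|^2/4$, $\dv_S\nabla\Psi\ge0$, and $G\le Cd(\cdot,X_0)^{-k}$ for $t<t_0$. Integrate from $-9/10$ to $t_0$. As $\tau\to0$, the lower limit of $m_{t_0}(\Psi G)$ is at least $\Psi(x_0)$, and \eqref{mean} follows.

In the time-independent case, add \eqref{green} to the identity $\frac d{dt}m_t(\Psi G)=m_t(\Psi\partial_tG)$ instead. Then use $G+|\nabla G|\le Cd(\cdot,X_0)^{-k-1}$.
\end{proof}

The following is Ilmanen's compactness theorem \cite[7.1]{Ilm}, with a vanishing forcing term.

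\begin{lemma}\label{l:cpt}
Let $(V^j,u^j)$ be flows in $U\times[a,0]$ with $\|u^j\|_*\to0$ and $\sup_{j,t}m^j_t(K)<\infty$ for compact $K\subset U$. Along a subsequence, $m^j_t\rightharpoonup m_t$ for every $t$, where $m_t$ is the weight of a flow with $u=0$. If $s_j\to s$ and $0\le\varphi\in C_c(U)$, then
\begin{equation}\label{semi}
\limsup_jm^j_{s_j}(\varphi)\le\liminf_{s'\uparrow s}m_{s'}(\varphi)\quad(s>a),\qquad\liminf_jm^j_{s_j}(\varphi)\ge\limsup_{s'\downarrow s}m_{s'}(\varphi)\quad(s<0).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{star}, $\int_{K\times I}|u^j|^2\,dm^j\to0$. By \eqref{en}, $\int_{K\times I}|h^j|^2\,dm^j$ is bounded. Also, for $\psi\in C_c^1(U)$, the function $m^j_t(\psi^2)-C_\psi t$ is nonincreasing up to an error tending uniformly to zero. Helly's theorem gives convergence for every $t$, and \eqref{semi} follows by approximating $\varphi$ with squares. By Fatou's lemma and Allard's compactness theorem \cite[6.4]{All}, for a.e.\ $t$ the measure $m_t$ is the weight of an integral varifold with mean curvature $h$, and $h$ is locally in $L^2(m)$.

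Given $\varphi$ as in \eqref{brakke}, take $\psi=1$ near its support and $\sigma>0$. The functions
\[
F_j(t)=\int\big((\varphi+\sigma\psi^2)|h^j|^2-\nabla\varphi\cdot h^j\big)\,dm^j_t
\]
are uniformly bounded below. Along any subsequence on which $F_j(t)$ is bounded, $V^j_t\to V_t$ near $\spt\varphi$ by Allard's theorem. Hence $\liminf F_j(t)\ge\int(\varphi|h|^2-\nabla\varphi\cdot h)\,dm_t$ for a.e.\ $t$. The terms of \eqref{brakke} containing $u^j$ tend to zero. Apply Fatou's lemma and let $\sigma\to0$.
\end{proof}

\begin{lemma}\label{l:clear}
There are $\eta,\eps_1>0$ such that, if $\|u\|_*\le\eps_1$, $X\in\Sigma$ and $\overline{Q_r^-(X)}\subset U\times I$, then $m(Q_r^-(X))\ge\eta r^{k+2}$. In particular, in Lemma \ref{l:cpt}, any limit in $U\times(a,0]$ of points $X_j\in\Sigma^j$ belongs to $\Sigma$.
\end{lemma}

\begin{proof}
We show that $m(Q_1^-)\le\eta$ implies $m(Q^-_{1/2})=0$. If $m(Q_r^-(X))<\eta r^{k+2}$, this can be applied at a slightly later time (or at $X$ itself if $t=0$), and gives $X\notin\Sigma$.

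For a cut-off $\psi$ vanishing near the parabolic boundary of $Q_1^-$, \eqref{en} and \eqref{star} give, after absorption,
\begin{equation}\label{small}
\sup_tm_t(\psi^2)\le C_\psi(\eta+\eps_1^2).
\end{equation}
Fix a small $\eta$. For a flow with $u=0$ and $m(Q_1^-)\le\eta$, Lemma \ref{l:mean} with $\Psi=1$ would give $1\le C\eta$ at $m$-a.e.\ point of $Q^-_{3/4}$. So such a flow has $m(Q^-_{3/4})=0$. By \eqref{small} and Lemma \ref{l:cpt}, for $\eps_1$ small our flow therefore satisfies $m(Q^-_{2/3})\le\eta\,8^{-k-2}$.

Thus $m(Q^-_{1/8}(Y))\le\eta\,8^{-k-2}$ for all $Y=(y,s)\in Q^-_{1/2}$. The hypothesis is scale-invariant, so by iteration $m(Q^-_\rho(Y))\le\eta\rho^{k+2}$ for $\rho=8^{-i}$. By \eqref{small}, $m_s(B_{\rho/2}(y))\le C(\eta+\eps_1^2)\rho^k$. For small $\eta$ and $\eps_1$, the lower density of $m_s$ is then less than $1$ throughout $B_{1/2}$. Hence $m_s(B_{1/2})=0$ whenever $V_s$ is integral.
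\end{proof}

\section{Flatness at all scales}\label{s:flat}

\begin{definition}
Let $X\in\Sigma$. Let $Q=B_r(x)\times J$ be either $Q_r^-(X)$, in which case $t_*:=t$, or $Q_r(X)$, in which case $t_*$ is the end-time. The flow is \emph{$\delta$-flat along $W$ in $Q$} if:
\begin{itemize}
\item[(F1)] $|W^\perp(y-x)|\le\delta r$ for all $(y,s)\in\Sigma\cap Q$;
\item[(F2)] for every $\varphi\ge0$ vanishing outside $B_r(x)$ with $\Lip\varphi\le1/r$, the number
\[
r^{-k}\Big(m_s(\varphi)-\int_{x+W}\varphi\,d\Ha^k\Big)
\]
is at most $\delta$ for all $s\in J$, and at least $-\delta$ for all $s\in J$ with $s\le t_*-\delta r^2$.
\end{itemize}
\end{definition}

We write $\varpi$ for quantities which tend to $0$ with $\delta$, at a rate depending only on $n,k$. The following facts are immediate.
\begin{itemize}
\item[(R1)] A flow which is $\delta$-flat along $W$ is $C(\delta+|W-W'|)$-flat along $W'$.
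\item[(R2)] If $s\in J$ and $s\le t_*-\delta r^2$, each point of $(x+W)\cap B_r(x)$ is within $\varpi r$ of $\Sigma_s$.
\item[(R3)] If the flow is $\delta$-flat along $W$ in $Q_r^-(X)$ and along $W'$ in $Q_\rho^-(Y)\subset Q_r^-(X)$, with $\rho\ge r/10$, then $|W-W'|\le\varpi$.
\end{itemize}

The only regularity theorem for flows that we use is the case $u=0$ of \cite[Theorems 2.2 and 2.3]{ST}. As explained there, Huisken's formula supplies in that case the bound on density ratios and the unit density.

\begin{theorem}[Stuvard--Tonegawa]\label{t:ST}
There are $\delta_0,\sigma_0>0$ with the following property. Suppose that a flow with $u=0$ in $B_1\times[-9/10,0]$ has $(0,0)\in\Sigma$, and satisfies {\rm(F1)} and the upper bound in {\rm(F2)} with $X=0$, $r=1$, $\delta=\delta_0$. Then there is a function $f$ on $(W\cap B_{\sigma_0})\times(-\sigma_0^2,0]$ with $f(0,0)=0$ and $\|f\|_{C^2}\le C$ such that, in $Q^-_{\sigma_0}$, the set $\Sigma$ is contained in its graph and $m_t=\Ha^k\lfloor_{{\rm graph}\,f(\cdot,t)}$ for a.e.\ $t$.
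\end{theorem}

\begin{lemma}\label{l:improve}
For each $\delta\in(0,\delta_0]$ there are $\theta,\eps\in(0,1)$ with the following property. If $\|u\|_*\le\eps$ and the flow is $\delta_0$-flat in $Q_r^-(X)$, then it is $\delta$-flat in $Q_\rho^-(X)$ for all $\rho\in[\theta^2r,\theta r]$.
\end{lemma}

\begin{proof}
Normalize $X=0$, $r=1$, and fix the plane. Suppose that the claim fails for flows with $\|u^j\|_*\to0$ and radii $\rho_j\to\rho\in[\theta^2,\theta]$. By Lemmas \ref{l:cpt} and \ref{l:clear}, a subsequence converges to a flow as in Theorem \ref{t:ST}. Let $W'$ be the tangent plane to the graph of $f(\cdot,0)$ at the origin. In $Q^-_{2\rho}$ the graph is within $C\rho^2$ of $W'$, and has slope at most $C\rho$ over it. Choose $\theta$ so that, at scale $\rho$, the limit satisfies (F1) on $\overline{Q_\rho^-}$ and both bounds in (F2) at a.e.\ time of $(-4\rho^2,0)$, with $\delta/2$.

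If (F1) failed along $W'$ for infinitely many $j$, the offending points would accumulate on $\Sigma$ by Lemma \ref{l:clear}, which is impossible. If (F2) failed for times $s_j$ and functions $\varphi_j$, we could assume that $s_j\to s$ and $\varphi_j\to\varphi$ uniformly, with $s<0$ in the case of the lower bound. This contradicts \eqref{semi}.
\end{proof}

\begin{lemma}\label{l:top}
For each $\delta>0$, Assumption \ref{ass} with $\eps$ small depending on $\nu,\delta$ implies:
\begin{enumerate}
\item $|T^\perp x|\le\delta$ on $\Sigma\cap\Omega_{3/2}$, and $\Sigma_s\cap B_{1/2}\ne\emptyset$ for $s\in[-5/8,-1/800]$;
\item the flow is $\delta$-flat in $Q_r^-(X)$ for all $X\in\Sigma\cap\Omega_{5/4}$ and $r\le1/20$, along $T$ if $r=1/20$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X\in\Sigma\cap\Omega_{3/2}$ has $|T^\perp x|\ge2\rho$ with $\rho\le1/4$, then Lemma \ref{l:clear} gives $\eta\rho^{k+2}\le\mu^2/\rho^2$. This proves the height bound.

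Take a sequence of flows with $\eps\to0$. By Lemmas \ref{l:mass} and \ref{l:cpt}, a subsequence converges in $\{\psi_0>0\}\times[-3/4,0]$ to a flow with $u=0$ supported on $T$. For a.e.\ $t$ its multiplicity has zero gradient, because $h\perp T$. So it is an integer $\vartheta(t)$, and $\vartheta(t)\le1$ by Lemma \ref{l:mass}. By \eqref{en}, with $\psi$ depending only on $Tx$ near $T$, the function $\vartheta$ is nonincreasing. By Assumption \ref{ass} and Lemma \ref{l:clear}, the support of the limit meets $\{t=0\}$. Hence $\vartheta=1$ a.e.

Now \eqref{semi} gives the rest of (1). The argument of Lemma \ref{l:improve} gives $\delta$-flatness along $T$ for $r\in[\theta/20,1/20]$, for any fixed $\theta$. We may assume $\delta\le\delta_0$, and smaller radii are reached by iterating Lemma \ref{l:improve}.
\end{proof}

So far, the presence of the flow at $X$ only gives information on earlier times. The next lemma removes this delay. We call $(X,r,W)$ \emph{admissible} if $X\in\Sigma$, $r\le1/20$, $Q_r^-(X)\subset\Omega_{5/4}$, and the flow is $\delta$-flat along $W$ in $Q_r^-(X)$.

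\begin{lemma}\label{l:full}
In the situation of Lemma \ref{l:top}, if $(X,r,W)$ is admissible, then every $z\in x+W$ with $|z-x|\le r/2$ is within $\varpi r$ of $\Sigma_t$.
\end{lemma}

\begin{proof}
Let $\sigma\in(0,1/100]$, and let $\delta$ be small depending on $\sigma$. Let $P(c)$ be the statement that, for all admissible triples and all such $z$, there is $(y,s)\in\Sigma$ with $|y-z|\le\sigma r$ and $t-cr^2\le s\le t$. By (R2), $P(1/2)$ holds. Since $\Sigma$ is closed, it is enough to show that $P(c)$ implies $P(c/2)$ for $c\le1/2$.

Put $\rho=r/6$ and $X_0=X$. Suppose that $X_i=(x_i,t_i)\in\Sigma$ has been chosen with $Q_\rho^-(X_i)\subset Q_r^-(X)$. Take $W_i$ with $(X_i,\rho,W_i)$ admissible; by (R3), $|W_i-W|\le\sigma$. Let $a_i=W(z-x_i)$, and let $v_i$ be the vector in the direction of $a_i$ with length $\min\{|a_i|,\rho/2\}$. By $P(c)$ there is $X_{i+1}\in\Sigma$ with $|x_{i+1}-x_i-W_iv_i|\le\sigma\rho$ and $t_i-c\rho^2\le t_{i+1}\le t_i$. Then
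\[
|a_{i+1}-(a_i-v_i)|\le2\sigma\rho,\qquad|a_{i+1}|\le(|a_i|-\rho/2)^++2\sigma\rho .
\]
For $i\le7$, the first inequality and (F1) give $|x_i-x|\le r/2+14\sigma\rho+\delta r$, so the construction can continue. Since $|a_0|\le3\rho$, the second gives $|a_7|\le2\sigma\rho$. Thus $|x_7-z|\le2\sigma\rho+\delta r\le\sigma r$, while $t-t_7\le7c\rho^2\le cr^2/2$.
\end{proof}

\begin{proposition}\label{p:flat}
For each small $\delta>0$, Assumption \ref{ass} with $\eps$ small depending on $\nu,\delta$ implies:
\begin{enumerate}
\item $|T^\perp x|\le\delta$ on $\Sigma\cap\Omega_{9/8}$, and $\dist(z,\Sigma_s)\le\delta$ for $z\in T\cap B_1$ and $s\in[-1/2,0]$.
\item For $X\in\Sigma\cap\Omega_1$ and $r\le r_0$, the flow is $\delta$-flat in $Q_r(X)$ along some $W$, with $W=T$ if $r=r_0$. Moreover,
\begin{itemize}
\item[(F3)] each point of $(x+W)\cap B_r(x)$ is within $\delta r$ of $\Sigma_s$, for all $s\le0$ with $|s-t|<r^2$.
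\end{itemize}
\item For all $Z=(z,s)\in\Omega_{9/8}$ and $r>0$,
\[
m_s\big(B_r(z)\cap\rC(T,9/8)\big)\le Cr^k,\qquad\int_{Q_r(Z)\cap\Omega_{9/8}}|u|^2\,dm\le C\kappa^2r^k .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We start from Lemma \ref{l:top}; it suffices to prove (1) and (2) with $\varpi$ in place of $\delta$. A small ball of positive $m_s$-measure contains a point of $\Sigma_s$, so the upper bound in (F2) gives the mass bound in (3) for small $r$. Larger radii follow by covering and the height bound. The second bound in (3) then follows from \eqref{star}.

Every slice $\Sigma_s$ with $s\in[-9/16,0]$ meets $\rC(T,21/20)$. For $s\le-1/800$ this is in Lemma \ref{l:top}, and for $s=0$ it is assumed. For the other times, apply (R2) at a point of $\Sigma_0\cap\rC(T,1)$ with $r^2=2|s|$. Starting from such a point and moving along a segment of $T$, finitely many applications of Lemma \ref{l:full} with $r=1/20$ and $W=T$ prove (1).

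We claim that
\begin{equation}\label{time}
\dist(x,\Sigma_s)\le\varpi|s-t|^{1/2}\qquad\text{if }X\in\Sigma\cap\Omega_1,\ s\le0,\ |s-t|\le2r_0^2 .
\end{equation}
For $s<t$ this is (R2) with $r^2=2(t-s)$. For $s>t$, let $y\in\Sigma_s$ be nearest to $x$, and put $r=3\max\{|x-y|,\sqrt{s-t}\}$. By (1), $r\le1/20$. Since $X\in Q_r^-(y,s)$, (F1) and Lemma \ref{l:full} at $(y,s)$ give $|x-y|\le\varpi r$. This implies \eqref{time}.

For (2), let $s=\min\{t+2r^2,0\}$ and choose $Y=(y,s)\in\Sigma$ by \eqref{time}. Then $Q_r(X)\subset Q^-_{3r}(Y)$. Flatness along $W$ in the larger cylinder gives $\varpi$-flatness along $W$ in $Q_r(X)$. Given a time $s'$ as in (F3), choose $Y'=(y',s')\in\Sigma$ by \eqref{time}, and a plane $W'$ along which the flow is flat in $Q^-_{3r}(Y')$. Applying (R3) to $Q_r^-(Y')\subset Q^-_{3r}(Y)$ gives $|W-W'|\le\varpi$, and Lemma \ref{l:full} gives (F3). For $r=r_0$ we have $|W-T|\le\varpi$ by (1), so we may take $W=T$.
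\end{proof}

From now on we assume the conclusions of Proposition \ref{p:flat}, with $\kappa\le1$. The value of $\delta$ will be fixed at the end of each proof.

We use Reifenberg's theorem in the form \cite[Theorem 1.1]{DT}. Given $\tau\in(0,1/10)$, there is $\delta>0$ with the following property. Let $F\ni0$ be closed. Suppose that for all $x\in F\cap B_{10}$ and $r\le10$ there is a $k$-plane $P(x,r)\ni x$ such that the part in $B_r(x)$ of each of $F$ and $P(x,r)$ is within $\delta r$ of the other set. Then there is a bijection $g$ of $\R^n$ with $|g-{\rm id}|\le\tau$, with $\frac14|y-z|^{1+\tau}\le|g(y)-g(z)|\le3|y-z|^{1-\tau}$ for $|y-z|\le1$, and with $F\cap B_1=g(P(0,10))\cap B_1$.

\begin{lemma}\label{l:slice}
Let $t\in[-7/16,0]$.
\begin{enumerate}
\item In $\rC(T,1)$, we have $\spt m_t=\Sigma_t$ if $t<0$, and $m_t=\Ha^k\lfloor_{\Sigma_t}$ for a.e.\ $t$.
\item $T(\Sigma_t)\supset T\cap B_{3/4}$.
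\item For a.e.\ $t$, the time-independent family $\tilde V_s\equiv V_t$ is $\varpi$-flat in every cylinder $Q_r$ with $r\le r_0/10$ centered on its support in $\rC(T,7/8)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t<0$, both bounds in (F2) apply to $m_t$ at small scales. So the upper and lower densities of $m_t$ are within $\varpi$ of $1$ at every point of $\Sigma_t\cap\rC(T,1)$. Together with integrality, this proves (1).

Let $x\in\Sigma_t\cap\rC(T,7/8)$ and $r\le r_0/10$, and let $W$ be the plane for $Q_{10r}(x,t)$. By (F1) and (F3), Reifenberg's theorem applies to $\Sigma_t$ at scale $r$. Brouwer's fixed point theorem then gives
\[
W(\Sigma_t\cap B_r(x))\supset W\cap B_{(1-\varpi)r}(Wx).
\]
With $r=r_0/10$ and Proposition \ref{p:flat}(1), this proves (2). Projections do not increase $\Ha^k$, so (1) and (F1) also yield the lower bound in (F2) for $m_t$, at all these scales. This proves (3).
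\end{proof}

\section{Caloric approximation and decay of the excess}\label{s:cal}

For $X\in\Sigma\cap\Omega_1$ and $r\le r_0$ put
\[
\langle F\rangle_{X,r}=\Big(r^{-k-2}\int_{Q_r(X)}|F|^2\,dm\Big)^{1/2},\qquad E(X,r)=r^{-1}\min_\Pi\langle\dist(\cdot,\Pi)\rangle_{X,r},
\]
the minimum being over affine $k$-planes. Fix a minimizer $\Pi_{X,r}$ and call its direction $T_{X,r}$. We have $E\le C\delta$, and
\begin{equation}\label{dbl}
E(Y,\rho)\le(r/\rho)^{(k+4)/2}E(X,r)\qquad\text{if }Q_\rho(Y)\subset Q_r(X).
\end{equation}
When a plane $W$ is given, we write $\pi(y,s)=(Wy,s)$. A \emph{quadratic} is a vector-valued polynomial on $W\times\R$ of parabolic degree at most $2$.

\begin{lemma}\label{l:norm}
Let the flow be $\beta$-flat along $W$ in $Q_r(X)$, with $\beta\le\beta_0(n,k)$.
\begin{enumerate}
\item Every quadratic $P$ satisfies $\sup_{d(Z,\pi X)\le r}|P(Z)|\le C\langle P\circ\pi\rangle_{X,r}$.
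\item If two affine $k$-planes satisfy $\langle\dist(\cdot,\Pi)\rangle_{X,r}+\langle\dist(\cdot,\Pi')\rangle_{X,r}\le er$, then their directions differ by at most $Ce$, and $|\dist(\cdot,\Pi)-\dist(\cdot,\Pi')|\le Cer$ on $B_{10r}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $X=0$ and $r=1$. If the supremum in (1) is $1$, apply (F2) to $|P\circ\pi|^2$ times a cut-off, for times in $(-1,-1/2)$. Equivalence of norms in finite dimension gives $\langle P\circ\pi\rangle^2\ge c-C\beta$.

Part (2) is trivial unless $e$ is small, since $\dist(0,\Pi)\le C(1+e)$. The distance to $\Pi$ is the modulus of an affine map, and by (F1) and (1) this map is at most $C(e+\beta)$ on $W\cap B_1$. So $\Pi$ and $\Pi'$ are graphs over $W$ of affine maps $\mathfrak a,\mathfrak a'$ of small slope. Apply (1) again, using $|\mathfrak a-\mathfrak a'|(Wy)\le2\dist(y,\Pi)+2\dist(y,\Pi')$.
\end{proof}

In particular $|T_{X,r}-W|\le C\beta$ and $\dist(x,\Pi_{X,r})\le C\beta r$. The next result is the central estimate.

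\begin{proposition}\label{p:cal}
Let the flow be $\beta$-flat along $W$ in $Q_r(X)$, with $\beta\le\beta_0$, and let $\theta\in(0,1/2]$. There is a quadratic $P:W\times\R\to W^\perp$ with $\partial_tP=\Delta P$ and $|\nabla^2P|+|\partial_tP|\le CE(X,r)/r$, such that
\begin{equation}\label{approx}
\langle W^\perp y-P\circ\pi\rangle_{X,\theta r}\le Cr\Big\{\big(\theta^3+\theta^{-\frac{k+2}2}\beta^{1/4}\big)E(X,r)+\theta^{-\frac{k+2}2}\omega(X,r)\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Normalize $X=0$ and $r=1$; norms are taken over $Q_1$ with respect to $m$. Write $\Pi_{X,1}$ as the graph of an affine map $\mathfrak a:W\to W^\perp$. Let $L$ be a component of $W^\perp x-\mathfrak a(Wx)$. Then $\Lip L\le2$, $|L|\le C\beta$ on $\Sigma\cap Q_1$, and $e:=\|L\|_2\le2E(X,1)\le C\beta$. We may assume $e>0$.

\emph{Step one: the kernel.} By \eqref{en} and Proposition \ref{p:flat}(3), $\int|h|^2\,dm$ is bounded near $\spt\chi$. So \eqref{tilt} and (F1) give $\int_{\spt\chi}|S-W|^2\,dm\le C\beta$. For $X_0\in\Sigma\cap Q_{1/2}$ put $\bar\cK_{X_0}(Y)=\cK_{\pi X_0}(\pi Y,W)$. Since $\cK$ is Lipschitz, $\|\cK_{X_0}-\bar\cK_{X_0}\|_2\le C\beta^{1/2}$.

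On $W\times\R$, away from the pole, $\cK_{\pi X_0}(\cdot,W)=(\partial_t+\Delta_W)(\chi\Gamma_{\pi X_0})$, because $\chi$ is radial. Its integral over $W\times\R$ is therefore $\chi(\pi X_0)=1$. Apply (F2) to the positive and negative parts of $\cK_{\pi X_0}(\cdot,W)$; the times excluded in (F2) contribute at most $C\beta$. We obtain
\begin{equation}\label{one}
\Big|\int\cK_{X_0}\,dm-1\Big|\le C\beta^{1/2}.
\end{equation}
The function
\[
g(Z)=\int_{Q_1}L(y)\,\cK_Z(\pi Y,W)\,dm(Y)
\]
solves the heat equation in $Z\in(W\cap B_{3/4})\times(-9/16,1)$, and its derivatives up to order three are bounded by $Ce$.

\emph{Step two: a pointwise inequality.} Let $M=\beta^{-1/4}e\le C$, and use Lemma \ref{l:mean} with $\Psi=(M+L)^+$. We have $0\le\Psi-(M+L)\le L^2/M$, and $\Psi\le C$ on $\Sigma\cap Q_1$. By Step one, for $m$-a.e.\ $X_0\in Q_{1/2}$,
\[
M+L(x_0)\le M+g(\pi X_0)+C\beta^{1/2}(M+e)+Ce^2/M+C\,\mathcal I(|u|+|u|^2)(X_0),
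\]
where $\mathcal IF(X_0)=\int_{Q_1}d(Y,X_0)^{-k}F\,dm(Y)$. The same holds with $-L$ and $-g$. Hence
\begin{equation}\label{point}
|L-g\circ\pi|\le C\beta^{1/4}e+C\,\mathcal I(|u|+|u|^2)\qquad m\text{-a.e.\ in }Q_{1/2}.
\end{equation}

\emph{Step three: the potentials.} Let $\mathcal I_\rho F(X_0)=\rho^{-k}\int_{Q_1\cap Q_\rho(X_0)}F\,dm$, so that $\mathcal I\le C\sum\mathcal I_\rho$ over dyadic $\rho\le2$. By Proposition \ref{p:flat}(3), $\mathcal I_\rho$ has norm at most $C\rho^2$ on $L^1$ and on $L^\infty$, hence on $L^2$. Also $\mathcal I_\rho(|u|^2)\le C\kappa^2$, so
\[
\|\mathcal I_\rho(|u|^2)\|_2^2\le C\kappa^2\|\mathcal I_\rho(|u|^2)\|_1\le C\kappa^2\rho^2\|u\|_2^2 .
\]
Summing over $\rho$ gives $\|\mathcal I(|u|+|u|^2)\|_2\le C\|u\|_2=C\omega(X,1)$.

Let $P$ be $\mathfrak a$ plus the parabolic Taylor polynomials of degree $2$ at the origin of the functions $g$. These are caloric and differ from $g$ by at most $C\theta^3e$ on $\pi(Q_\theta)$. Now \eqref{approx} follows from \eqref{point}.
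\end{proof}

\begin{remark}\label{r:static}
For a time-independent family which is $\beta$-flat and satisfies the mass bound of Proposition \ref{p:flat}(3), the estimate \eqref{approx} holds with
\[
\tilde\omega(X,r)=r\Big(r^{-k}\int_{B_r(x)}|h|^{p_0}\,dm_t\Big)^{1/p_0},\qquad p_0=\frac{2k+4}{k+3}\in(1,2),
\]
in place of $\omega$. Indeed, normalize as above. If $\tilde\omega\ge1$, take $P=\mathfrak a$. Otherwise \eqref{tilt} again gives Step one. The second form of Lemma \ref{l:mean} gives \eqref{point} with error $C\sum\rho^{-1}\mathcal I_\rho|h|$. The operator $\rho^{-1}\mathcal I_\rho$ maps $L^{p_0}$ to $L^{p_0}$ with norm at most $C\rho$, and to $L^\infty$ with norm at most $C\rho^{1-(k+2)/p_0}$. So it maps $L^{p_0}$ to $L^2$ with norm at most $C\rho^{1/2}$, which is summable.
\end{remark}

\begin{corollary}\label{c:decay}
Let $\gamma\in(0,1)$, and let $\delta$ be small depending on $\gamma$. For $X\in\Sigma\cap\Omega_1$ and $r\le r_0$,
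\begin{equation}\label{decay}
E(X,r)\le C_\gamma r^\gamma\Big(\mu+\int_r^{2r_0}\omega(X,s)\frac{ds}{s^{1+\gamma}}\Big).
\end{equation}
In particular, taking $\gamma=1/2$, we have $E(X,r)\le C(\mu+\kappa)$.
\end{corollary}

\begin{proof}
Use the graph of the affine part of $P$ as a competitor. If $\delta^{1/4}\le\theta^{(k+6)/2}$, then \eqref{approx} gives $E(X,\theta r)\le C\theta E(X,r)+C_\theta\,\omega(X,r)$. Choose $\theta$ with $C\theta\le\theta^\gamma$ and iterate from $E(X,r_0)\le C\mu$. Intermediate radii are handled by \eqref{dbl}. The sum becomes an integral because $\omega(X,s)\le C\omega(X,s')$ for $s\le s'\le2s$.
\end{proof}

We record how the excess controls the geometry. Put
\[
\cS(X,r)=\sum_{i\ge0}E(X,2^{-i}r),\qquad\cS'(X,r)=\sum_{i\ge0}2^{-i}E(X,2^{-i}r).
\]
Apply Lemma \ref{l:norm}(2) and \eqref{dbl} at consecutive scales, and recall that $\dist(x,\Pi_{X,\rho})\to0$ as $\rho\to0$. We find $\dist(x,\Pi_{X,r})\le Cr\cS'(X,r)$. If $\cS(X,r)<\infty$, then $T_X:=\lim_{\rho\to0}T_{X,\rho}$ exists and $|T_X-T_{X,r}|\le C\cS(X,r)$. Now compare $\Pi_{Y,r/2}$ with $\Pi_{X,r}$, and $\Pi_{X,r_0}$ with $T$. For $X,Y\in\Sigma\cap\Omega_1$ with $d(X,Y)\le r/2$ we get
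\begin{gather}
|T_{X,r}^\perp(y-x)|\le Cr\big(\cS'(X,r)+\cS'(Y,r)\big),\label{g1}\\
|T_X-T_Y|+r^{-1}|T_X^\perp(y-x)|\le C\big(\cS(X,r)+\cS(Y,r)\big),\label{g2}\\
|T^\perp x|\le C\big(\mu+\cS'(X,r_0)\big),\qquad|T_X-T|\le C\big(\mu+\cS(X,r_0)\big).\label{g3}
\end{gather}

\section{Curvature estimates}\label{s:curv}

The quantity $b(X,r)=E(X,r)/r$ scales like a curvature. Put
\[
\cN(X)=\sup_{r\le r_0/2}b(X,r),\qquad\cM(X)=\sup_{r\le r_0}\langle u\rangle_{X,r}=\sup_{r\le r_0}\frac{\omega(X,r)}r .
\]
With $c_1=2^{-(k+6)/2}$, inequality \eqref{dbl} gives
\begin{equation}\label{bd}
b(Y,2r)\ge c_1b(X,r)\qquad\text{if }d(X,Y)\le r .
\end{equation}

\subsection{The stopping time argument}

\begin{lemma}\label{l:stop}
There is $K=K(n,k)$ with the following property. For each $\epsilon>0$ there are $\theta,\tau\in(0,1/2)$ such that the following holds for all sufficiently small $\delta$. Let $X_0\in\Sigma\cap\Omega_{4/5}$, $\rho\le\theta r_0/100$ and $0<\lambda\le\delta^{1/2}/\rho$. Suppose that $b(X_0,r)\le\lambda$ for all $r\in[\rho,r_0]$. Then the set
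\[
\mathcal Z=\{X\in\Sigma\cap Q_\rho(X_0):\ \cN(X)>K\lambda,\ \cM(X)\le\tau\lambda\}
\]
satisfies $m(\mathcal Z)\le\epsilon\rho^{k+2}$.
\end{lemma}

\begin{proof}
Rescale so that $\rho=1$. Translate so that $\Pi_{X_0,1}$ is a linear subspace $W$ and $\pi X_0=0$. Let $\cB(Z,r)$ denote parabolic balls of $W\times\R$, cut off at the end-time. The constant $K\ge1/c_1$ will be fixed in Step four, and the constants $C$ do not depend on it.

\emph{Step one: stopping radii.} Let $X\in\mathcal Z$. By \eqref{bd}, $b(X,r)\le K\lambda$ for $1\le r\le r_0/2$. So we can choose $s(X)\in(0,1]$ with $b(X,s(X))>K\lambda$ and $b(X,r)\le K\lambda$ for $r>2s(X)$. Then $b(X,r)\le CK\lambda$ for all $r\in[s(X),r_0/2]$.

Summing Lemma \ref{l:norm}(2) over dyadic scales gives $|T_{X,r}-W|\le CK\lambda(1+r)$ for these $r$. By (R1), the flow is $\beta$-flat along $W$ in $Q_r(X)$ for $s(X)\le r\le50/\theta$, where $\beta=CK\delta^{1/2}/\theta$. We may take $\beta$ as small as we wish. It follows that
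\begin{equation}\label{vert}
d(X,Y)\le\max\{s(X),2d(\pi X,\pi Y)\}\qquad\text{for }X\in\mathcal Z,\ Y\in\Sigma\cap Q_2(X_0).
\end{equation}
Indeed, if $r=d(X,Y)>s(X)$, then (F1) in $Q_{2r}(X)$ gives $|W^\perp(y-x)|\le r/2$.

By Vitali's lemma there are $X_i\in\mathcal Z$, with $s_i=s(X_i)$, such that the balls $\cB_i=\cB(\pi X_i,s_i)$ are disjoint and their fivefold dilates cover $\pi(\mathcal Z)$. By \eqref{vert}, $m(\mathcal Z)\le C\sum s_i^{k+2}$. It suffices to bound this sum for finite subfamilies, so we assume that the family is finite.

\emph{Step two: gluing.} Let $\mathcal D=\cB(0,3)$ and $\ell(Z)=\min_i\big(s_i+d(Z,\pi X_i)\big)$. The function $\ell$ is positive and $1$-Lipschitz. It is at most $5$ on $\overline{\mathcal D}$, and at least $2$ on the parabolic boundary of $\mathcal D$.

Take a Whitney cover of $\overline{\mathcal D}$ by balls $\mathcal W_j=\cB(Z_j,\ell_j/4)$ of bounded overlap, with $Z_j\in\overline{\mathcal D}$ and $\ell_j=\ell(Z_j)$. Take a subordinate partition of unity $\varphi_j$ on $\overline{\mathcal D}$ with $\ell_j|\nabla\varphi_j|+\ell_j^2(|\nabla^2\varphi_j|+|\partial_t\varphi_j|)\le C$. Let $X^j$ be a point $X_i$ attaining the minimum in $\ell(Z_j)$, so that $s(X^j)\le\ell_j$. By \eqref{vert}:
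\begin{itemize}
\item every $Y\in\Sigma\cap Q_2(X_0)$ with $\pi Y\in\mathcal W_j$ lies in $Q_{10\ell_j}(X^j)$;
\item if $\mathcal W_j$ meets $\mathcal W_l$, then $\frac35\le\ell_l/\ell_j\le\frac53$ and $Q_{\ell_l}(X^l)\subset Q_{10\ell_j}(X^j)$.
\end{itemize}
Apply Proposition \ref{p:cal} at $X^j$ with $r=10\ell_j/\theta$. We obtain caloric quadratics $P_j$ with
\begin{equation}\label{Pj}
\langle W^\perp y-P_j\circ\pi\rangle_{X^j,10\ell_j}\le C\ell_j^2\big\{(\theta+C_\theta\beta^{1/4})K\lambda+C_\theta\tau\lambda\big\}\le\xi\lambda\ell_j^2 .
\end{equation}
Here $\xi\in(0,1)$ can be prescribed, by choosing first $\theta$ and then $\tau$ and $\delta$. If $\mathcal W_j$ meets $\mathcal W_l$, then Lemma \ref{l:norm}(1) in $Q_{\ell_l}(X^l)$ gives
\[
|P_j-P_l|+\ell_j|\nabla(P_j-P_l)|\le C\xi\lambda\ell_j^2\qquad\text{on }\mathcal W_j .
\]
Put $f=\sum\varphi_lP_l$. On $\mathcal W_j\cap\mathcal D$ we have $f=P_j+\sum\varphi_l(P_l-P_j)$, and all the $P_l$ are caloric. Therefore
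\[
|\partial_tf-\Delta f|\le C\xi\lambda\qquad\text{in }\mathcal D .
\]

\emph{Step three: the linear estimate.} If $\mathcal W_j$ meets the parabolic boundary of $\mathcal D$, then $1\le\ell_j\le5$. By Lemma \ref{l:norm}(2) and the hypothesis at $X_0$, we have $\langle W^\perp y\rangle_{X_0,6}\le C\lambda$. So \eqref{Pj} and Lemma \ref{l:norm}(1) give $|P_j|\le C\lambda$ on $\mathcal W_j$. Thus $|f|\le C\lambda$ on the parabolic boundary.

Write $f=f_0+f_1$, where $f_0$ is caloric and $f_1$ vanishes on the parabolic boundary. Let $D^2$ stand for $(\nabla^2,\partial_t)$. The maximum principle, interior estimates and the $L^{k+2}$ estimate for the heat equation \cite[Chapter IV]{LSU} give
\begin{equation}\label{lin}
\sup_{\cB(0,2)}|D^2f_0|\le C\lambda,\qquad\int_{\mathcal D}|D^2f_1|^{k+2}\le C(\xi\lambda)^{k+2}.
\end{equation}

\emph{Step four: conclusion.} Fix $i$. If $\mathcal W_j$ meets $\cB_i$, then $\ell_j\le3s_i$. By bounded overlap, the sum of $\ell_j^{k+2}$ over these $j$ is at most $Cs_i^{k+2}$. Summing \eqref{Pj} therefore gives
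\[
\langle W^\perp y-f\circ\pi\rangle_{X_i,s_i}\le C\xi\lambda s_i^2 .
\]
By the parabolic Poincar\'e and Sobolev inequalities, there is an affine $\mathfrak a:W\to W^\perp$ with
\[
\sup_{\cB_i}|f-\mathfrak a|\le Cs_i^2\Big(s_i^{-k-2}\int_{\cB_i}|D^2f|^{k+2}\Big)^{\frac1{k+2}} .
\]
Use the graph of $\mathfrak a$ as a competitor for $b(X_i,s_i)$. Since $\cB_i\subset\cB(0,2)$, we get
\[
K\lambda<b(X_i,s_i)\le C_*\lambda+C_*\Big(s_i^{-k-2}\int_{\cB_i}|D^2f_1|^{k+2}\Big)^{\frac1{k+2}},
\]
with $C_*=C_*(n,k)$. Take $K=\max\{2C_*,1/c_1\}$. Then $s_i^{k+2}\le\lambda^{-k-2}\int_{\cB_i}|D^2f_1|^{k+2}$. Summing and using \eqref{lin}, we conclude that $m(\mathcal Z)\le C\xi^{k+2}$.
\end{proof}

\subsection{Integrability of the maximal function}

\begin{proposition}\label{p:N}
If $\delta$ is small, then for all $\lambda>0$
\begin{equation}\label{weak}
\lambda^2m(\Omega_{3/4}\cap\{\cN>\lambda\})\le C\Big(\mu^2+\int_{\Omega_1}|u|^2\,dm\Big).
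\end{equation}
If $p,q\in(2,\infty)$ and $\delta$ is small depending on $p,q$, then
\begin{equation}\label{strong}
\|\cN\|_{L^{p,q}(\Omega_{3/4})}\le C_{p,q}\big(\mu+\|u\|_{L^{p,q}(\Omega_1)}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $D_0=\Sigma\cap\Omega_{3/4}$ and $D_{i+1}=\{Y\in\Sigma:d(Y,D_i)<2^{-i}r_0\}$, and put $D=\bigcup D_i\subset\Omega_{4/5}$. Given $X\in D$ and $r\le r_0$, choose $i$ with $r/8<2^{-i}r_0\le r/4$. There is $Y\in D_i$ with $d(X,Y)<r/2$, and then
\begin{equation}\label{cork}
\Sigma\cap Q_{r/8}(Y)\subset D\cap Q_r(X).
\end{equation}

Let $w(t)$ be a Muckenhoupt weight of class $A_{p/2}$ on $\R$, and put $m_w=w\,m$. In this proof, constants may depend on $p$ and on the characteristic $[w]$. By (F2), Proposition \ref{p:flat}(3), \eqref{cork} and the doubling property of $w$, for $X\in D$ and $r\le r_0$ the three quantities
\[
m_w(D\cap Q_r(X)),\qquad m_w(Q_r(X)),\qquad r^k\int_{t-r^2}^{t+r^2}w
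\]
are comparable. By the reverse H\"older inequality for $w$, the conclusion of Lemma \ref{l:stop} implies $m_w(\mathcal Z)\le C\epsilon^\sigma m_w(Q_\rho(X_0))$, for some $\sigma>0$ depending on $p$ and $[w]$.

Choose $\lambda_0=C_\theta\mu$ so that $b(X,r)\le\lambda_0$ for $X\in D$ and $r\ge\theta r_0/500$, and let $\lambda>\lambda_0$. For each $X\in D$ with $\cN(X)>\lambda$, choose $\rho=\rho(X)<\theta r_0/500$ with $b(X,\rho)>\lambda$ and $b(X,r)\le\lambda$ for $r>2\rho$. Then $5\rho\lambda\le C\delta\le\delta^{1/2}$, so Lemma \ref{l:stop} applies in $Q_{5\rho}(X)$. By \eqref{bd}, $\cN>c_1\lambda$ on $\Sigma\cap Q_\rho(X)$. Vitali's lemma now gives
\begin{equation}\label{good}
m_w(D\cap\{\cN>K\lambda\})\le C\epsilon^\sigma m_w(D\cap\{\cN>c_1\lambda\})+m_w(D\cap\{\cM>\tau\lambda\}).
\end{equation}

Take first $w=1$. Multiply \eqref{good} by $\lambda^2$, take the supremum over $\lambda\le\Lambda$, and absorb the first term on the right by choosing $\epsilon$ small. This is allowed because $m(D)<\infty$. Let $\Lambda\to\infty$. The weak $L^1$ bound for the maximal function $\cM^2$ of $|u|^2$ gives \eqref{weak}.

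For general $w$, multiply by $\lambda^{p-1}$, integrate up to $\Lambda$, and absorb in the same way:
\begin{equation}\label{wp}
\int_D\cN^p\,dm_w\le C\int_D(\mu^p+\cM^p)\,dm_w .
\end{equation}
The weight also belongs to $A_{p_1}$ for some $p_1\in(1,p/2)$, with $p_1$ and the characteristic controlled by $p$ and $[w]$. By H\"older's inequality and the mass bound,
\[
\langle u\rangle_{X,r}^{2p_1}\le\frac C{m_w(Q_r(X))}\int_{Q_r(X)}|u|^{2p_1}\,dm_w .
\]
So Vitali's lemma and Marcinkiewicz interpolation give $\int_D\cM^p\,dm_w\le C\int_{\Omega_1}|u|^p\,dm_w$. Define
\[
F(t)=\|\cN(\cdot,t)\|^2_{L^p(m_t\lfloor\rC(T,3/4))},\qquad H(t)=\big(\mu+\|u(\cdot,t)\|_{L^p(m_t\lfloor\rC(T,1))}\big)^2
\]
on $[-3/8,0]$ and $[-1/2,0]$ respectively, extended by zero. We have proved that $\|F\|_{L^{p/2}(w)}\le C\|H\|_{L^{p/2}(w)}$.

We now use Rubio de Francia's extrapolation theorem in the form \cite[Theorem 2.5]{DK}. It provides $\Lambda_0(p,q)$ such that, if this inequality holds with one constant $C$ for all $w\in A_{p/2}$ with $[w]\le\Lambda_0$, then $\|F\|_{L^{q/2}}\le4C\|H\|_{L^{q/2}}$. A single choice of $\epsilon$, and hence of $\delta$, serves for all these weights. This proves \eqref{strong}.
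\end{proof}

\begin{lemma}\label{l:A}
For $m$-a.e.\ $X\in\Omega_{3/4}$, the plane $T_X$ exists and equals $S_X$. For a.e.\ $t\in[-3/8,0]$, $V_t$ is a curvature varifold in $\rC(T,3/4)$, and $|A|\le C\cN$.
\end{lemma}

\begin{proof}
By \eqref{weak}, $\cN(\cdot,t)\in L^{3/2}(m_t\lfloor\rC(T,3/4))$ for a.e.\ $t$; fix such a time. Since $\cS(X,r)\le2r\cN(X)$ for $r\le r_0/2$, the plane $T_X$ exists a.e. Almost every $x$ is a density point of a set $\{\cN(\cdot,t)\le j\}$. On that set \eqref{g2} gives $|T_X^\perp(y-x)|\le Cj|y-x|^2$ for $y$ near $x$, so $S_X=T_X$.

For small $r$, take a maximal $r$-separated set $\{x_j\}$ in $\Sigma_t\cap\rC(T,4/5)$. Take smooth $\varphi_j$ supported in $B_{2r}(x_j)$, with $|\nabla\varphi_j|\le C/r$ and with sum $1$ near $\Sigma_t\cap\rC(T,3/4)$. Put $\mathsf T_r=\sum\varphi_jT_{(x_j,t),r}$. Comparing each term with $T_{X,3r}$, we find $|\nabla\mathsf T_r|\le C\cN$ and $|\mathsf T_r-S|\le Cr\cN$ a.e.

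Along a sequence $r\to0$, the functions $S_{ia}\partial_a(\mathsf T_r)_{jl}$ converge weakly in $L^{3/2}$ to some $A_{ijl}$. This limit is symmetric in $j,l$, and $|A|\le C\cN$. Test the first variation with $\varphi(x,\mathsf T_r(x))e_i$ and pass to the limit. We obtain \eqref{hut} with $h_i$ in place of $A_{jij}$. Finally take $\varphi=\psi(x)S_{il}$ and sum over $i$. Since $Sh=0$, this gives $\int\psi A_{iil}\,dm_t=\int\psi h_l\,dm_t$, so $h_l=A_{ili}$.
\end{proof}

\subsection{The \texorpdfstring{$L^2$}{L2} estimate}
Estimate \eqref{weak} falls short of $L^2$. We recover the endpoint by bounding first $A$ by $h$ on each slice, and then $h$ by $u$.

\begin{proposition}\label{p:L2}
If $\delta$ is small, then \eqref{L2} holds.
\end{proposition}

\begin{proof}
\emph{Step one.} Lemma \ref{l:stop}, inequality \eqref{wp} and Lemma \ref{l:A} use only flatness, the mass bound, and \eqref{approx}. By Lemma \ref{l:slice}(3) and Remark \ref{r:static}, for a.e.\ $t\in[-1/4,0]$ these hold for the family $\tilde V_s\equiv V_t$, with $r_0/10$ in place of $r_0$ and $\tilde\omega$ in place of $\omega$. The function $\cM^{p_0}$ is then the Hardy--Littlewood maximal function of $|h|^{p_0}$ on the slice, and the maximal operator is bounded on $L^{2/p_0}$. Use \eqref{wp} with $w=1$ and $p=2$, building $D$ from $\rC(T,1/2)$. By Lemma \ref{l:A} and the uniqueness of $A$,
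\begin{equation}\label{ell}
\int_{\rC(T,1/2)}|A|^2\,dm_t\le C\int|T^\perp x|^2\,dm_t+C\int_{\rC(T,5/8)}|h|^2\,dm_t .
\end{equation}

\emph{Step two.} We return to the original flow. Let $c_0>0$ be small. By \eqref{g2} and \eqref{g3} for nearby points, and by Proposition \ref{p:flat}(1) for distant ones, $T$ is injective on $\Sigma_t\cap\rC(T,3/4)\cap\{\cN\le c_0\}$. The Jacobian of $T$ on $S$ is at least $1-C|S-T|^2$. Let $\varphi\ge0$ be a bounded function of $Tx$ vanishing outside $\rC(T,3/4)$. The area formula and Lemma \ref{l:slice} give, for a.e.\ $t\in[-3/8,0]$,
\begin{equation}\label{area}
0\le m_t(\varphi)-\int_T\varphi\,d\Ha^k\le C\int\varphi|S-T|^2\,dm_t+\int_{\{\cN>c_0\}}\varphi\,dm_t .
\end{equation}
Take a smooth $\psi(Tx,t)\in[0,1]$, nondecreasing in $t$, equal to $1$ on $\Omega_{5/8}$, and vanishing outside $\Omega_{3/4}$ for $t\le0$. It is admissible in \eqref{en} and \eqref{tilt} because $\Sigma$ stays close to $T$. In \eqref{en} take $t_1=-3/8$. Apply the lower bound in \eqref{area} to $\psi^2(\cdot,t_2)$, and the upper bound to $\partial_t\psi^2$, which satisfies $0\le\partial_t\psi^2\le C\psi$. The integrals over $T$ cancel. For a.e.\ $t_2$ we are left with
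\[
\int_{\{t<t_2\}}\psi^2|h|^2\,dm\le C\int_{\{t<t_2\}}\psi|S-T|^2\,dm+Cm(\Omega_{3/4}\cap\{\cN>c_0\})+C\int_{\Omega_1}|u|^2\,dm .
\]
By \eqref{tilt} and \eqref{weak}, it follows that $\int_{\Omega_{5/8}}|h|^2\,dm\le C(\mu^2+\int_{\Omega_1}|u|^2\,dm)$. Now integrate \eqref{ell} in time.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:flat}]
Put $e=\mu+\kappa$. By Corollary \ref{c:decay}, $\cS'\le Ce$. Part (1) follows from \eqref{g3} and Lemma \ref{l:slice}(2). Part (3) is Reifenberg's theorem with $\tau=\alpha$. Part (4) is contained in Proposition \ref{p:flat}(3) and Lemma \ref{l:slice}(1).

For (2), take $W=T_{X,4r}$. By \eqref{g1},
\begin{equation}\label{oneside}
|W^\perp(y-x)|\le Cer\qquad\text{on }\Sigma\cap Q_{2r}(X).
\end{equation}
Let $z\in(x+W)\cap B_r(x)$, let $y\in\Sigma_s$ be nearest to $z$, and put $\rho=|y-z|$. By (F3), $\rho\le C\delta r$. Suppose that $\rho>\Lambda er$, and let $W'$ be the plane of Proposition \ref{p:flat}(2) for $Q_{2\rho}(y,s)$. By (F3) and \eqref{oneside}, $|W'-W|\le C(\delta+1/\Lambda)$ and $|W^\perp(z-y)|\le C\rho/\Lambda$. So $z$ is within $C(\delta+1/\Lambda)\rho$ of $y+W'$, and hence of $\Sigma_s$, by (F3) again. For $\Lambda$ large this contradicts the definition of $\rho$.
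\end{proof}

\begin{proof}[Proof of Theorem \ref{t:curv}]
For part (2) take $\mathcal G=C\cN$. The claims follow from \eqref{strong}, Lemma \ref{l:A}, and \eqref{g2} with $r=2d$.

In part (1), only the Carleson estimate remains to be proved. Let $R=2r$, and take $W$ from Theorem \ref{t:flat}(2) at scale $3R$. Restrict the flow to $\big(B_{3R}(x)\cap(x+\rC(W,2R))\big)\times[t-R^2,t]$. Its support stays close to $x+W$, so this is a flow in the whole cylinder. Rescale it to unit size. By (F2), Lemma \ref{l:clear} and Theorem \ref{t:flat}(2), it satisfies Assumption \ref{ass} with $\nu=1/2$ and with $C(\mu+\kappa)$ in place of $\eps$. Apply \eqref{L2} to it, and use Proposition \ref{p:flat}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graph}]
Summing \eqref{decay} over dyadic radii gives $\cS(X,r)\le C_\gamma\Phi(r)$. Let $X,Y\in\Sigma\cap\Omega_{1/2}$ and $d=d(X,Y)$. Use \eqref{g2} if $d\le r_0/2$, and \eqref{g3} otherwise. We get
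\[
|T^\perp x|+|T_X-T|\le C_\gamma\Phi(1),\qquad|T_X-T_Y|+d^{-1}|T_X^\perp(y-x)|\le C_\gamma\Phi(d).
\]
In particular $|T^\perp(y-x)|\le C_\gamma\Phi(1)d$. For $\eps$ small, $\Sigma\cap\Omega_{1/2}$ is therefore a Lipschitz graph, and its domain is the whole cylinder by Lemma \ref{l:slice}(2). If $\Phi(0+)=0$, the second inequality shows that $T_X$ is the tangent plane of the slice. It also gives the two moduli of continuity, because $\Phi(Cr)\le C^\gamma\Phi(r)$ for $C\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\mathsf u(t)=\|u(\cdot,t)\|_{L^p(m_t)}$, and let $\mathsf u^*$ be its decreasing rearrangement. By H\"older's inequality and the mass bound of Proposition \ref{p:flat}(3),
\[
\omega(X,s)^2\le Cs^{-2k/p}\int_0^{2s^2}(\mathsf u^*)^2 .
\]
In case (1) this gives $\omega(X,s)\le Cs^\zeta\|u\|_{L^{p,q}}$. Choosing $\gamma\in(\zeta,1)$, we get $\Phi(r)\le cr^\zeta(\mu+\|u\|_{L^{p,q}})$.

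In case (2), since $q>2$, Hardy's inequality gives
\[
\int_0^{2r_0}\sup_X\omega(X,s)\,\frac{ds}s\le C\int_0^1\tau^{1/q}\Big(\frac1\tau\int_0^\tau(\mathsf u^*)^2\Big)^{1/2}\frac{d\tau}\tau\le c\|\mathsf u\|_{L^{q,1}} .
\]
So $\Phi(1)$ is small, and $\Phi(0+)=0$ by dominated convergence. In both cases Theorem \ref{t:graph} applies.

In case (3), $\kappa\le\|h\|_{L^k}$ by \eqref{pq} with $(p,q)=(k,\infty)$. Apply Theorem \ref{t:curv} with $p=q=k$, using part (1) if $k=2$.
\end{proof}

\appendix
\section{Sharpness}\label{s:ex}

The first example is a time-dependent version of a classical spiral; compare \cite{HM}.

\begin{proposition}
Let $p\in[2,\infty)$ and $q\in(2,\infty)$ satisfy $\zeta=0$, and let $\sigma>1$. For every $\eps>0$ there is a flow, smooth for $t<0$, which satisfies Assumption \ref{ass} with $\nu=1/2$ and has $\|u\|_{L^{p,q}}+\|u\|_{L^{q,\sigma}_tL^p_x}\le\eps$, with the following property. For every $W\in\mathbf G(n,k)$ there are times $t_j\uparrow0$ at which $\Sigma_{t_j}$ is not a Lipschitz graph over $W$ near the origin.
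\end{proposition}

\begin{proof}
Let $T=\R^k\times\{0\}$, and let $\mathcal R(\vartheta)$ be the rotation by $\vartheta$ in the $(e_1,e_n)$-plane. For small $a>0$ and $x\in T\cap B_4$, put
\[
\varrho=(|x|^2-t)^{1/2},\qquad\vartheta(\varrho)=a\log\log(10/\varrho),\qquad F_t(x)=\mathcal R(\vartheta(\varrho))x,
\]
with $F_0(0)=0$. The map $F_t$ preserves $|x|$. It satisfies $|F_t-{\rm id}|+|\nabla F_t-\mathcal R(\vartheta)|\le Ca$ and
\[
|\nabla^2F_t|+|\partial_tF_t|\le\frac{Ca}{\varrho\log(10/\varrho)} .
\]
Let $V_t$ be the unit density varifold of $F_t(T\cap B_4)\cap\rC(T,2)$, and let $u$ be its normal velocity minus $h$. Both $h$ and $u$ are in $L^2(m)$, and \eqref{brakke} holds with equality up to $t=0$. Since $p>k$ and $(k-p)/2p=-1/q$,
\[
\|u(\cdot,t)\|_{L^p(m_t)}\le C_p\,a\,|t|^{-1/q}\big(\log(100/|t|)\big)^{-1}.
\]
The right side has norm $O(a)$ in $L^q$ and in $L^{q,\sigma}$. So all the hypotheses hold for $a$ small.

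The tangent plane at the origin is $\mathcal R(\vartheta(|t|^{1/2}))T$, and $\vartheta(|t|^{1/2})\to\infty$ as $t\uparrow0$. The determinant of $W\mathcal R(\vartheta):T\to W$ changes sign when $\vartheta$ increases by $\pi$. Hence it vanishes along a sequence of times $t_j\uparrow0$. At these times the slice has a tangent vector at the origin which is orthogonal to $W$.
\end{proof}

Finally, suppose that $\zeta<0$. Take a smooth family of embedded surfaces which equals $T$ outside a compact subset of $B_1\times(-1,0)$, but not everywhere. Let $u$ be its normal velocity minus $h$. After shrinking the family parabolically by a factor $\rho\to0$, we have $\mu\to0$ and $\|u\|_{L^{p,q}}=C\rho^{-\zeta}\to0$. The deviation from flatness at scale $\rho$ does not change. So Theorem \ref{t:flat}(2) is false with a supercritical norm in place of $\kappa$.

\begin{thebibliography}{99}
\bibitem{All} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972), 417--491.
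\bibitem{BZ} Y. Bi and J. Zhou, \emph{Bi-Lipschitz regularity of 2-varifolds with the critical Allard condition}, arXiv:2212.03043.
\bibitem{BZ2} Y. Bi and J. Zhou, \emph{Bi-Lipschitz rigidity for $L^2$-almost CMC surfaces}, arXiv:2212.02946.
\bibitem{Bra} K. A. Brakke, \emph{The motion of a surface by its mean curvature}, Princeton Univ. Press, 1978.
\bibitem{CP} L. A. Caffarelli and I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. 51 (1998), 1--21.
\bibitem{DS} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$}, Ast\'erisque 193 (1991).
\bibitem{DT} G. David and T. Toro, \emph{Reifenberg parameterizations for sets with holes}, Mem. Amer. Math. Soc. 215 (2012).
\bibitem{DGS} G. De Philippis, C. Gasparetto and F. Schulze, \emph{A short proof of Allard's and Brakke's regularity theorems}, Int. Math. Res. Not. (2024), 7594--7613.
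\bibitem{DK} H. Dong and D. Kim, \emph{On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights}, Trans. Amer. Math. Soc. 370 (2018), 5081--5130.
\bibitem{Hui} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990), 285--299.
\bibitem{Hut} J. E. Hutchinson, \emph{Second fundamental form for varifolds and the existence of surfaces minimising curvature}, Indiana Univ. Math. J. 35 (1986), 45--71.
\bibitem{HM} J. E. Hutchinson and M. Meier, \emph{A remark on the nonuniqueness of tangent cones}, Proc. Amer. Math. Soc. 97 (1986), 184--185.
\bibitem{Ilm} T. Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. 108 (1994).
\bibitem{KT} K. Kasai and Y. Tonegawa, \emph{A general regularity theory for weak mean curvature flow}, Calc. Var. Partial Differential Equations 50 (2014), 1--68.
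\bibitem{KoT} H. Koch and D. Tataru, \emph{Well-posedness for the Navier--Stokes equations}, Adv. Math. 157 (2001), 22--35.
\bibitem{KM} T. Kuusi and G. Mingione, \emph{Guide to nonlinear potential estimates}, Bull. Math. Sci. 4 (2014), 1--82.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.
\bibitem{Lah} A. Lahiri, \emph{A new version of Brakke's local regularity theorem}, arXiv:1601.06710.
\bibitem{LT} Y. Liu and Y. Tonegawa, \emph{Existence of curvature flow with forcing in a critical Sobolev space}, arXiv:2411.18284.
\bibitem{Men} U. Menne, \emph{Some applications of the isoperimetric inequality for integral varifolds}, Adv. Calc. Var. 2 (2009), 247--269; \emph{A Sobolev Poincar\'e type inequality for integral varifolds}, Calc. Var. Partial Differential Equations 38 (2010), 369--408.
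\bibitem{MTT} R. Mori, E. Tomimatsu and Y. Tonegawa, \emph{Brakke's formulation of velocity and the second order regularity property}, arXiv:2109.06380.
\bibitem{Mot} K. Motegi, \emph{$L^2$ normal velocity implies strong solution for graphical Brakke flows}, arXiv:2510.11377.
\bibitem{ST} S. Stuvard and Y. Tonegawa, \emph{End-time regularity theorem for Brakke flows}, Math. Ann. 390 (2024), 3317--3353; arXiv:2212.07727.
\bibitem{Wh} B. White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. 161 (2005), 1487--1519.
\bibitem{Zho} J. Zhou, \emph{Topology of surfaces with finite Willmore energy}, arXiv:1912.07014.
\end{thebibliography}

\end{document}
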